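\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{geometry}

\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\PP{\mathbb P}
\def\cP{\mathcal P}\def\cT{\mathcal T}\def\sD{\mathscr D}\def\sC{\mathscr C}
\def\bC{\mathbf C}\def\bR{\mathbf R}\def\e{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tails}{Tails}\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\GrMod}{GrMod}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\GK}{GKdim}\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\R}{R}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
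\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Noetherian quantum projective $\ZZ$-planes]{Numerical invariance of the noetherian property for quantum projective $\ZZ$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for three-dimensional AS-regular $\ZZ$-algebras of quadratic growth, the noetherian property depends only on the Gram matrix of the underlying helix. If one algebra with a given matrix is noetherian, then all of them are, over every field.

As an application, every graded twisted Calabi-Yau algebra of dimension three having the numerical type of a skew group algebra, of a consistent dimer model, or of any other noetherian example of Gelfand-Kirillov dimension three is noetherian, Auslander regular and Cohen-Macaulay.
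\end{abstract}

\maketitle

\tableofcontents

Below, $k$ and $k'$ denote arbitrary fields, and modules over graded algebras and $\ZZ$-algebras are graded.

\section{Introduction}

Mori and Nyman \cite[Theorem 1.2]{MN} characterized quantum projective $\ZZ$-spaces, the categories $\tails C$ attached to coherent regular $\ZZ$-algebras, in terms of ample geometric helices. In their theorem the finiteness conditions are hypotheses on both sides: $C$ is assumed to be coherent, and it is noetherian exactly when the given category is. Regularity itself concerns only the resolutions of the simple modules. This leaves a basic question, already in the case of surfaces.

\begin{question}\label{q.main}
Which three-dimensional AS-regular $\ZZ$-algebras are noetherian?
\end{question}

Connected graded AS-regular algebras of dimension three and polynomial growth are noetherian, by the classification of Artin, Schelter, Tate and Van den Bergh \cite{AS,ATV1} and Stephenson \cite{St}. Bondal and Polishchuk \cite{BP} and Van den Bergh \cite{V} extended the theory to quadratic and cubic $\ZZ$-algebras, and Chan and Nyman \cite{CN} recently treated the $\ZZ$-algebras arising from three-periodic helices on elliptic curves.

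The same question arises for graded twisted Calabi-Yau algebras on quivers. Reyes and Rogalski proved that in dimension two these are noetherian precisely when they have polynomial growth \cite[Theorem 6.6]{RR1}, and they expect a similar dichotomy in general \cite{RR2}. In dimension three, Gaddis and Rogalski \cite{GR} studied the possible numerical types on at most three vertices, and Gaddis and Keeler \cite{GK} proved that several families of normal extensions are noetherian. These results in dimension three rely on an explicit description of the algebras, usually through a normal element.

We show that the answer to Question \ref{q.main} does not depend on the relations. If $C$ has Gorenstein parameter $\ell$, its \emph{Gram matrix} is the unitriangular integer matrix
$$G(C):=(\dim C_{ij})_{0\le i,j<\ell}.$$
We say that $C$ has \emph{quadratic growth} if $\dim C_{ij}\le b(j-i+1)^2$ for some constant $b$. Noetherian always means noetherian on both sides. Our main result is as follows.

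\begin{theorem}\label{thm.main}
Let $C$ and $C'$ be right $\Ext$-finite AS-regular $\ZZ$-algebras of dimension $3$, over $k$ and $k'$ respectively, such that $G(C)=G(C')$. Suppose that $C'$ is noetherian and has quadratic growth. Then
\begin{enumerate}
\item $C$ is noetherian and has quadratic growth,
\item $C$ is Auslander regular and Cohen-Macaulay, and
\item $C$ is a domain if $C'$ is a domain.
\end{enumerate}
\end{theorem}

Here $C$ is a \emph{domain} if $xy\ne0$ for all nonzero $x\in C_{hi}$ and $y\in C_{ij}$. The meaning of (2) is spelled out in Theorem \ref{thm.cm}.

In a flat family of graded algebras, the noetherian property passes easily from a special fiber to the generic fiber. The content of Theorem \ref{thm.main} is that it also passes in the opposite direction. This fails without the Gorenstein condition. For example, $k\<x,y,z\>/(xy-yx,\,xz,\,yz)$ is a flat limit of skew polynomial rings and has global dimension $3$, but it is not noetherian.

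For twisted Calabi-Yau algebras we obtain the following (Theorem \ref{thm.cy} and Corollary \ref{cor.ex}). Fix a weighted quiver and the Nakayama data. If they support one noetherian twisted Calabi-Yau algebra of global and Gelfand-Kirillov dimension three, then every three-dimensional twisted Calabi-Yau algebra that they support is noetherian. In particular this holds for all three-dimensional McKay quivers and all consistent dimer quivers, with arbitrary Calabi-Yau potential and in any characteristic. Taking for $C'$ the helix algebra of a weighted projective plane or of $\PP^1\times\PP^1$, we also obtain the noetherian property in the classical cases from the Hilbert series alone, without point schemes.

We do not prove that every three-dimensional AS-regular $\ZZ$-algebra of quadratic growth is noetherian. Theorem \ref{thm.main} reduces this to finding one noetherian example for each Gram matrix that occurs.

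The proof has three steps. First, $C$ and $C'$ are specializations of a common generic algebra, and this algebra inherits from $C'$ the absence of right ideals of small growth. Second, a $C$-module of projective dimension one lifts to the generic algebra without obstruction, even when it is infinitely generated. If the quotient by it has finite dimensional spaces of sections, then the lift has finite dimensional sheaf cohomology, so it is a compact object, and this forces the original resolution to be finite. Third, we bound the sections of critical modules.

The paper is organized as follows. Section 2 collects the homological facts we need. They are versions of results in \cite{BP,BV,MM,MN}. Section 3 studies modules over coherent regular $\ZZ$-algebras. Its use of critical modules and of the sign of a dual Hilbert series is modeled on \cite{ATV2}. Section 4 constructs the generic algebra and proves the finiteness theorem. The idea of varying the relations in an affine space appears in \cite{Bo} for potentials and in \cite{AOU} for Beilinson algebras. Section 5 contains the proof of Theorem \ref{thm.main} and the applications.

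\section{Regular $\ZZ$-algebras}

\subsection{Local Duality}

We follow the notation of \cite{MN}. Let $C=\bigoplus_{i\le j}C_{ij}$ be a locally finite connected $\ZZ$-algebra. We put $P_i:=e_iC$, so that $\Hom(P_j,P_i)=C_{ij}$, and we write $S_i$ for the simple right or left module in degree $i$. A module is \emph{free} if it is a direct sum of modules $P_i$, and \emph{perfect} if it has a finite resolution by finitely generated free modules. Left $C$-modules are identified with right $C^o$-modules by reversing the grading. For a right module $M$ we define left modules
$$E^q(M):=\bigoplus_j\Ext^q(M,P_j),\qquad M^*:=E^0(M),$$
and we write $X\mapsto X^\vee$ for the derived functor of $(-)^*$ on perfect complexes.

Let $\tau M$ be the sum of the finite dimensional submodules of $M$. We call $M$ \emph{torsion-free} if $\tau M=0$.

\begin{definition}
We call $C$ \emph{regular} if it is right $\Ext$-finite and AS-regular of dimension $3$. That is, each $S_j$ is perfect of projective dimension $3$, and there is an integer $\ell$ such that $S_j^\vee\cong S_{j+\ell}[-3]$ for all $j$.
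\end{definition}

For the rest of this section, $C$ is regular. By \cite[Theorem 4.5, Remark 4.6]{MN}, $C^o$ is regular and the minimal resolution of $S_j$ has the form
\begin{equation}\label{eq.res}
0\to P_{j+\ell}\to F^2_j\to F^1_j\to P_j\to S_j\to0.
\end{equation}
Since this resolution and its dual are minimal, $F^1_j$ and $F^2_j$ are sums of modules $P_i$ with $j<i<j+\ell$.

Let $\pi:\GrMod C\to\Tails C$ be the quotient functor, and put $\cP_j:=\pi P_j$ and $H^q(M)_j:=\Ext^q(\cP_j,\pi M)$. There is an exact sequence
$$0\to\tau M\to M\to H^0(M)\to\R^1\tau(M)\to0,$$
and $H^q(M)\cong\R^{q+1}\tau(M)$ for $q\ge1$.

\begin{lemma}\label{lem.ld}
For every module $M$ there are natural isomorphisms
\begin{enumerate}
\item $\Ext^q(S_j,M)\cong\Tor_{3-q}(M,S_{j+\ell})$,
\item $\R^q\tau(M)_j\cong\Tor_{3-q}(M,DP_{j+\ell})$, and
\item $D(\R^q\tau(M)_j)\cong\Ext^{3-q}(M,P_{j+\ell})$,
\end{enumerate}
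where $D$ is the graded $k$-dual.
\end{lemma}

\begin{proof}
If $N$ is finite dimensional, then $N$ is perfect and $N^\vee\cong E^3(N)[-3]$. Thus $\Ext^q(N,M)\cong\Tor_{3-q}(M,E^3(N))$, which gives (1). It also gives
$$\R^q\tau(M)_j\cong\Tor_{3-q}(M,I_j),\qquad I_j:=\varinjlim_nE^3(P_j/(P_j)_{\ge n}).$$
Since $E^3$ is a duality on finite dimensional modules, $\Hom(E^3(N),I_j)\cong N_j$. Hence $I_j$ is the injective hull of $S_{j+\ell}$ among torsion left modules, that is, $I_j\cong DP_{j+\ell}$. This proves (2), and (3) follows by applying $D$.
\end{proof}

In particular, $H^q$ commutes with direct limits and vanishes for $q>2$. If $M$ is perfect, then each $H^q(M)$ is locally finite, $\R^q\tau(M)_j=0$ for $j\gg0$, and $\tau M$ and $E^3(M)$ are finite dimensional.

By (1), a locally finite left bounded module has a minimal free resolution with locally finite terms. Its length is at most $3$, and it is at most $2$ if the module is torsion-free.

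\begin{definition}
A module $K$ is \emph{saturated} if it is locally finite and left bounded and $\pd K\le1$.
\end{definition}

If $K$ is saturated, then $H^0(K)=K$ by (3). By (1), a submodule $K'\subset K$ is saturated if and only if $K/K'$ is torsion-free. The \emph{saturation} of a submodule $N\subset K$ is the preimage of $\tau(K/N)$.

\subsection{Helices}

Put $R:=\bigoplus_{0\le i,j<\ell}C_{ij}$.

\begin{proposition}\label{prop.helix}
\begin{enumerate}
\item $\gldim R\le2$, and $\RHom(\cP_j,\cP_i)\cong C_{ij}$ for $j>i-\ell$.
\item There is an equivalence $\sD(\Tails C)\cong\sD(\Mod R)$ sending $\cP_j$ to $e_jR$ for $0\le j<\ell$. It identifies $\cP_{j+\ell}$ with $\cP_j\otimes^{\mathbf L}_RDR[-2]$ for every $j$. In particular, $C$ is $\ell$-periodic.
\item If $\bigoplus_qH^q(M)_j$ is finite dimensional for $\ell$ consecutive values of $j$, then $\pi M$ is compact in $\sD(\Tails C)$.
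\end{enumerate}
\end{proposition}

\begin{proof}
(1) Restricting \eqref{eq.res} to the degrees $0,\dots,\ell-1$ gives projective resolutions of length at most $2$ for the simple $R$-modules. By Lemma \ref{lem.ld}, $H^0(P_i)=P_i$, $H^1(P_i)=0$ and $D(H^2(P_i)_j)\cong C_{j+\ell,i}$.

(2) Since $\tau$ has finite cohomological dimension and its derived functors commute with direct sums, the $\cP_j$ are compact generators of $\sD(\Tails C)$, as in \cite[Section 4]{BV}. By \eqref{eq.res}, any $\ell$ consecutive ones generate. By (1), their sum is a tilting object, so it induces a derived equivalence with its endomorphism algebra \cite[Theorem 4.3]{Ke}.

The functor $\mathbb S:=-\otimes^{\mathbf L}_RDR$ is the Serre functor on compact objects. Both $X=\mathbb S\cP_j$ and $X=\cP_{j+\ell}[2]$ satisfy $\RHom(\cP_j,X)\cong k$ and $\RHom(\cP_i,X)=0$ for $j<i<j+\ell$. Hence they correspond to the same simple module over the endomorphism algebra of $\bigoplus_{j\le i<j+\ell}\cP_i$.

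(3) The object $\pi M$ corresponds to a complex with finite dimensional total cohomology over a finite dimensional algebra of finite global dimension.
\end{proof}

Periodicity gives autoequivalences $M\mapsto M\<m\>$ of $\GrMod C$ with $M\<m\>_n\cong M_{n-m\ell}$ and $P_j\<m\>\cong P_{j+m\ell}$.

\subsection{Hilbert Series}

We put $h_M(t):=\sum_n(\dim M_n)t^n$ for a right module and $h_N(t):=\sum_n(\dim N_n)t^{-n}$ for a left module. For complexes we take alternating sums.

The Grothendieck group of perfect complexes is free over $\ZZ[t^{\pm\ell}]$ with basis $P_0,\dots,P_{\ell-1}$. By \eqref{eq.res}, the matrix expressing $S_0,\dots,S_{\ell-1}$ in this basis is unitriangular modulo $t^\ell$, so its determinant $\Delta$ is nonzero. Thus, for every perfect complex $X$,
\begin{equation}\label{eq.hs}
\Delta\, h_X\in\ZZ[t^{\pm1}],\qquad h_{X^\vee}(t)=-t^{-\ell}h_X(t^{-1}).
\end{equation}
Indeed, the second identity holds for simple modules, and $\Delta[X]$ is a combination of their classes.

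Suppose now that $C$ has quadratic growth. We write $t=e^{-\e}$, with $\e>0$ small. For a perfect complex $X$, we define $r(X)$, $c(X)$ and $m(X)$ by
$$h_X=r(X)\e^{-3}+c(X)\e^{-2}+m(X)\e^{-1}+O(1),$$
and we call $r(X)$ the \emph{rank} of $X$. By \eqref{eq.hs},
\begin{equation}\label{eq.sign}
\begin{aligned}
r(X^\vee)&=r(X),\\
c(X^\vee)&=-c(X)&&\text{if }r(X)=0,\\
m(X^\vee)&=m(X)&&\text{if }r(X)=c(X)=0.
\end{aligned}
\end{equation}

We use the following elementary facts. Let $M\neq0$ be finitely generated with $h_M$ rational. Then $h_M\sim\mu\e^{-d}$, where $d=\GK M$ and $\mu>0$ is the \emph{multiplicity}. No pole of $h_M$ on the unit circle has order greater than $d$, so the Hilbert function of $M$ is bounded if $d\le1$. For a fixed denominator in $\ZZ[t]$ and a fixed $d$, the possible multiplicities lie in a discrete subgroup of $\QQ$.

\section{Modules over Coherent Regular $\ZZ$-algebras}

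In this section, $C$ is regular and has quadratic growth.

\subsection{Modules of Rank Zero}

We consider the following condition.
\begin{enumerate}
\item[(N)] There is no saturated perfect module of GK-dimension $1$.
\end{enumerate}

\begin{lemma}\label{lem.N}
If $Z$ is a saturated perfect module of GK-dimension $1$, then $Z^*\ne0$. If $C$ is noetherian, then $C$ satisfies (N).
\end{lemma}

\begin{proof}
Since $\pd Z\le1$, we have $h_{Z^*}\ge h_{Z^\vee}$, and $h_{Z^\vee}\sim m(Z)\e^{-1}$ by \eqref{eq.sign}. So $Z^*\ne0$.

Suppose that $C$ is noetherian, and choose such a $Z$ with $m(Z)$ minimal. Then $Z$ has no proper nonzero saturated submodule, so $\pi Z$ is simple. The left module $Z^*$ is nonzero and torsion-free, so it is nonzero in infinitely many degrees. Hence, for some $j$, there are embeddings $Z\<n\>\to P_j$ for infinitely many $n$. The simple objects $\pi Z\<n\>$ are pairwise nonisomorphic, because $H^0(Z\<n\>)=Z\<n\>$ is left bounded. Therefore the sum of the images is direct, which is impossible in a noetherian module.
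\end{proof}

Until the end of Section \ref{sec.crit}, we assume that $C$ is right coherent and satisfies (N). Finitely presented modules are then perfect, and so are their finitely generated submodules. Let $\cT$ be the class of perfect modules of rank $0$.

\begin{lemma}\label{lem.T}
Every module in $\cT$ is noetherian. Hence $\cT$ is closed under submodules, quotients and extensions.
\end{lemma}

\begin{proof}
Let $Z$ be perfect with $\GK Z\le1$. The image of a map $Z\to P_j$ has finite codimension in its saturation, so it is zero by (N). Thus $H^2(Z)=0$, and
$$\chi_n:=\sum_q(-1)^q\dim H^q(Z)_n\le\dim H^0(Z)_n.$$
By \eqref{eq.res}, the sequence $(\chi_n)_{n\in\ZZ}$ satisfies a linear recurrence with $\ell$-periodic coefficients, which can be solved in both directions. It agrees with the bounded sequence $\dim Z_n$ for $n\gg0$, so it is eventually periodic.

Let $p$ be a common multiple of $\ell$ and of the orders of the roots of unity at which $\Delta$ vanishes. By \eqref{eq.hs}, $\chi_{n+p}=\chi_n$ for $n\gg0$, and hence for all $n$. It follows that
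\begin{equation}\label{eq.bound}
p\,m(Z)=\sum_{n=0}^{p-1}\chi_n\le\sum_{n=0}^{p-1}\dim H^0(Z)_n.
\end{equation}

Now let $Z^1\subset Z^2\subset\cdots$ be finitely generated submodules of $M\in\cT$. The numbers $c(Z^i)\le c(M)$ are eventually constant. After factoring out one term of the chain, we may assume that $\GK Z^i\le1$ for all $i$. Since $H^0(Z^i)\subset H^0(M)$, the numbers $m(Z^i)$ are bounded by \eqref{eq.bound}, so they are constant for $i\ge i_0$. Then $Z^i/Z^{i_0}$ lies in the finite dimensional module $\tau(M/Z^{i_0})$, and the chain stabilizes.
\end{proof}

\subsection{Critical Modules}\label{sec.crit}

\begin{definition}
A module is \emph{locally in $\cT$} if its finitely generated submodules lie in $\cT$. A finitely generated module $M\notin\cT$ is \emph{critical} if all of its proper quotients lie in $\cT$.
\end{definition}

We do not assume that a critical module is finitely presented. Since modules in $\cT$ are finitely presented, Zorn's lemma shows that every finitely generated module not in $\cT$ has a critical quotient. For the same reason, a critical module $M$ is noetherian. By Lemma \ref{lem.T}, $M$ has no nonzero submodule in $\cT$. Consequently $M$ is torsion-free, its nonzero submodules are critical, and any two of them have nonzero intersection. A nonzero map between critical modules is injective.

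\begin{lemma}\label{lem.filt}
Each $P_j$ has a finite filtration whose factors are critical or locally in $\cT$.
\end{lemma}

\begin{proof}
For $K\subset P_j$, let $\rho(K)$ be the largest rank of a finitely generated submodule of $K$. The function $\rho$ is monotone and takes finitely many values. Suppose that $K\subset K'$ and $\rho(K)=\rho(K')$, and let $N\subset K$ be finitely generated of rank $\rho(K)$. Then $(N+N')/N\in\cT$ for every finitely generated $N'\subset K'$, so $K'/K$ is locally in $\cT$.

We show that $K'/K$ has a filtration of the required kind for all $K\subset K'$, by induction on $\rho(K')-\rho(K)$. If $K'/K$ is not locally in $\cT$, then there are submodules $K\subset N\subset N'\subset K'$ with $N'/N$ critical. We have $\rho(N)<\rho(N')$, so the induction hypothesis applies to $N/K$ and $K'/N'$.
\end{proof}

\begin{proposition}\label{prop.crit}
If $M$ is critical, then there is a constant $b$ such that $\dim H^0(M)_n\le b$ for all $n\ll0$.
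\end{proposition}

\begin{proof}
For a module $N$, put $V_n(N):=\Hom(\pi N,\pi M\<n\>)$. This functor is left exact, it vanishes on modules locally in $\cT$, and $V_n(P_j)\cong H^0(M)_{j-n\ell}$. By Lemma \ref{lem.filt}, it suffices to bound $\dim V_n(N)$ for $n\gg0$ when $N$ is critical. In this case
$$V_n(N)=\varinjlim_a\Hom(N_{\ge a},M\<n\>),$$
and each nonzero map on the right is injective with cokernel in $\cT$.

We may assume that $V_n(N)\ne0$ for two different values $n=n_1,n_2$. Then $t^{n_i\ell}h_M-h_N\in\Delta^{-1}\ZZ[t^{\pm1}]$ for $i=1,2$. Hence the Hilbert series of $M$, of $N$, and of all their submodules are rational, with the common denominator $(t^{n_1\ell}-t^{n_2\ell})\Delta$.

Attach to each nonzero submodule the pair consisting of its GK-dimension and its multiplicity. These pairs are well ordered lexicographically. Since $M$ and $N$ have isomorphic nonzero submodules up to shift, and nonzero submodules always intersect, the least pair $(d,\mu)$ is the same for $M$ and for $N$. Note that $d\ge1$.

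Choose $N'\subset N$ with pair $(d,\mu)$. If two submodules of $M$ have this pair, then so does their intersection, and therefore so does their sum. As $M$ is noetherian, it has a largest submodule $M'$ with pair $(d,\mu)$. Restriction embeds $V_n(N)$ in $V_n(N')$, and every map $N'_{\ge a}\to M\<n\>$ has image in $M'\<n\>$.

Suppose that $d=1$. Then the Hilbert function of $M'$ is bounded by some $b$. Evaluation at a nonzero homogeneous element embeds $\Hom(N'_{\ge a},M'\<n\>)$ in one homogeneous component of $M'$. Hence $\dim V_n(N)\le b$.

Suppose that $d\ge2$. If $V_n(N)\ne0$, then $t^{n\ell}h_{M'}-h_{N'}$ has only finitely many negative coefficients, so it is bounded below as $\e\to0$. On the other hand,
$$t^{n\ell}h_{M'}-h_{N'}=(\gamma-n\ell\mu)\e^{1-d}+O(\e^{2-d}),$$
where $\gamma$ does not depend on $n$. Hence $V_n(N)=0$ for $n>\gamma/(\ell\mu)$.
\end{proof}

\subsection{The Noetherian Case}

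The \emph{grade} of $M$ is $j(M):=\inf\{q\mid E^q(M)\ne0\}$. We recall a standard exact sequence. If $0\to F^1\to F^0\to K\to0$ is a finitely generated free resolution and $E:=E^1(K)$, then $E^*=0$, and
\begin{equation}\label{eq.AB}
0\to E^1(E)\to K\to K^{**}\to E^2(E)\to0
\end{equation}
is exact. In particular, $j(E)\ge2$ if $K$ embeds in a free module.

\begin{theorem}\label{thm.cm}
Let $C$ be a noetherian regular $\ZZ$-algebra of quadratic growth. For every finitely generated right or left module $M\ne0$,
$$j(M)+\GK M=3,\qquad\GK E^q(M)\le3-q.$$
Thus $C$ is Cohen-Macaulay, and it is Auslander regular in the sense that $j(N)\ge q$ for every submodule $N\subset E^q(M)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.N}, the preceding results apply to both $C$ and $C^o$. Each step below is proved for both sides before the next one.

(a) \emph{If $M^*=0$, then $r(M)=0$.} Otherwise, after passing to a quotient, we may assume that $M$ is critical. Then $r(E^2(M))\ge r(M^\vee)=r(M)>0$. But $E^2(M)$ has a bounded Hilbert function, by Lemma \ref{lem.ld} and Proposition \ref{prop.crit}.

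(b) \emph{If $j(M)\ge2$, then $\GK M\le1$.} By (a) and \eqref{eq.sign}, $r(M)=r(E^2(M))=0$ and $c(E^2(M))=-c(M)$. Both $c(M)$ and $c(E^2(M))$ are nonnegative, so $c(M)=0$.

(c) \emph{If $r(M)=0$, then $M^*=0$.} Otherwise, the saturation $K$ of the image of a nonzero map $M\to P_j$ has $r(K)=0$, and $c(K)>0$ by (N). By \eqref{eq.AB} and (b), $\GK E^1(K)\le1$. Hence $r(K^*)=0$ and $c(K^*)=c(K^\vee)=-c(K)<0$, which is impossible.

(d) \emph{$\GK E^q(M)\le3-q$.} This is known for $q=0,3$. For $q=1,2$, we may replace $M$ by $M/\tau M$ and write $M=F/K$, with $F$ finitely generated free and $K$ saturated. Then $E^2(M)=E^1(K)$ has GK-dimension at most $1$, by \eqref{eq.AB} and (b). Next, $E^1(M)^*=\Ker(K^{**}\to F)$ meets $K$ trivially, so it embeds in $K^{**}/K=E^2(E^1(K))$ and has rank $0$. It also embeds in a free module, so it vanishes by (c). Hence $r(E^1(M))=0$ by (a).

(e) \emph{If $\GK M\le1$, then $j(M)\ge2$.} Write $M=F/K$ as in (d). By (c), the sequence $0\to F^*\to K^*\to E^1(M)\to0$ is exact. The module $K^*$ is the kernel of a map of free modules, so it is saturated, and therefore so is $E^1(M)$. By (d) and \eqref{eq.sign}, $\GK E^1(M)\le1$. Hence $E^1(M)=0$ by (N).

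Finally, $j(M)=3$ if and only if $M$ is finite dimensional, since $\pd(M/\tau M)\le2$. Together, these statements prove the theorem.
\end{proof}

\section{Deformations}

\subsection{The Generic Algebra}

\begin{definition}
Let $O$ be a noetherian local domain with residue field $k$ and fraction field $\Bbbk$. A \emph{deformation} of $C$ over $O$ is a $\ZZ$-algebra $\bC$ over $O$ whose components are free of finite rank, with $\bC\otimes_Ok\cong C$. Its \emph{generic fiber} is $\bC\otimes_O\Bbbk$.
\end{definition}

We repeatedly use the following consequence of Nakayama's lemma. If a bounded complex of finite free $O$-modules has cohomology in at most one degree after reduction to $k$, then it is homotopy equivalent to a free module placed in that degree.

\begin{lemma}\label{lem.genreg}
The generic fiber of a deformation of a regular $\ZZ$-algebra is regular.
\end{lemma}

\begin{proof}
By lifting generators of the successive kernels, we lift \eqref{eq.res} to a free resolution of the $\bC$-module $\bC_{jj}=O$. Applying $\Hom(-,e_i\bC)$ gives a complex of finite free $O$-modules. Its reduction is quasi-isomorphic to $k[-3]$ if $i=j+\ell$, and is acyclic otherwise. Hence the corresponding statements hold over $\Bbbk$.
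\end{proof}

\begin{proposition}\label{prop.gen}
Let $C$ and $C'$ be regular $\ZZ$-algebras over $k$ and $k'$ with $G(C)=G(C')$. Then there is a $\ZZ$-algebra $B$ over a field $\QQ(x_1,\dots,x_N)$ such that each of $C$ and $C'$ has a deformation whose generic fiber is obtained from $B$ by extending the base field.
\end{proposition}

\begin{proof}
Let $R$ and $R'$ be the algebras attached to $C$ and $C'$ in Proposition \ref{prop.helix}. Present $R$ minimally by a quiver on the vertices $0,\dots,\ell-1$, with $v_{ij}$ arrows and $u_{ij}$ relations from $i$ to $j$ for $i<j$. The generators in cohomological degree $-q$ of the minimal quasi-free dg resolution of $R$ are given by $\Tor_{q+1}^R(k^\ell,k^\ell)$. Since $\gldim R\le2$, this resolution is a dg path algebra with the given arrows in degree $0$ and one arrow in degree $-1$ for each relation. Also
$$G(C)^{-1}=I-(v_{ij})+(u_{ij}).$$
Thus the differences $v_{ij}-u_{ij}$ are the same for $R$ and $R'$. Adjoining a new arrow, together with the relation which sets it equal to zero, does not change the quasi-isomorphism type. So we may assume that $v_{ij}$ and $u_{ij}$ themselves are the same for $R$ and $R'$.

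We now have one acyclic graded quiver for both algebras. A differential on its path algebra is an arbitrary choice of a linear combination of parallel paths of degree $0$ for each arrow of degree $-1$. Hence the differentials form an affine space $\mathbb A^N_\ZZ$. The algebras $R$ and $R'$ come from points $s\in k^N$ and $s'\in k'^N$.

Let $O_0=k$ if $k$ has characteristic $0$. Otherwise let $O_0$ be a discrete valuation ring of characteristic $0$ with residue field $k$. Let $O$ be the localization of $O_0[y_1,\dots,y_N]$ at the ideal generated by the $y_a$ and the maximal ideal of $O_0$. Lift $s_a$ to $\tilde s_a\in O_0$ and put $x_a:=\tilde s_a+y_a$. The $x_a$ are algebraically independent over $\QQ$.

The dg algebra over $O$ defined by $x=(x_a)$ is a finite complex of finite free $O$-modules, and its reduction is quasi-isomorphic to $R$. Hence its zeroth cohomology $\bR$ is free over $O$ and reduces to $R$. The bimodule $D\bR:=\Hom_O(\bR,O)$ is perfect as a right module, since a projective resolution of its reduction lifts. Put $\Phi:=-\otimes_\bR^{\mathbf L}D\bR[-2]$ and
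$$X_{j+n\ell}:=\Phi^n(e_j\bR)\qquad(0\le j<\ell,\ n\ge0).$$
For $0\le i\le j$, the complex $\RHom_\bR(X_j,X_i)$ is perfect over $O$, and it reduces to $C_{ij}$ by Proposition \ref{prop.helix}. So it is a free $O$-module $\bC_{ij}$ in degree $0$. The maps $\bC_{ij}\to\bC_{i+\ell,j+\ell}$ induced by $\Phi$ are bijective after reduction, so they are bijective. Extending periodically, we obtain a deformation $\bC$ of $C$.

This construction commutes with flat base change. Hence the generic fiber of $\bC$ is a scalar extension of the algebra $B$ obtained by the same construction from the point $x$ over $\QQ(x_1,\dots,x_N)$. The same argument applies to $C'$.
\end{proof}

\subsection{Purity}

\begin{definition}
A $\ZZ$-algebra $C$ over $k$ is \emph{pure} if there is $\kappa>0$ such that, for every field extension $L/k$ and every nonzero $x\in(C\otimes L)_{ij}$,
$$\liminf_{\e\to0}\ \e^3h_{x(C\otimes L)}(e^{-\e})\ge\kappa.$$
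\end{definition}

Any two extensions of $k$ embed in a common one. So $C$ is pure if and only if $C\otimes L$ is pure, for any given $L$.

\begin{lemma}\label{lem.pure}
\begin{enumerate}
\item A noetherian regular $\ZZ$-algebra of quadratic growth is pure.
\item The generic fiber of a deformation of a pure $\ZZ$-algebra is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $h_{x(C\otimes L)}$ are the ranks of the matrices of multiplication by $x$, and these cannot increase under specialization.

(1) By the Nullstellensatz, $x$ has a nonzero specialization defined over a finite extension of $k$. So we may assume that $L/k$ is finite. Then $C\otimes L$ is noetherian, and $x(C\otimes L)$ has positive rank by Theorem \ref{thm.cm}. This rank lies in the discrete group $\sum_j\ZZ\,r(P_j)$, which does not depend on $L$.

(2) Given $L\supset\Bbbk$, choose a valuation ring $V$ of $L$ dominating $O$. After scaling, $x$ lies in $\bC\otimes_OV$ and has nonzero reduction. The residue field of $V$ is an extension of $k$, so the purity of $C$ applies to this reduction.
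\end{proof}

\subsection{A Finiteness Theorem}

The following theorem carries information from the generic fiber back to the special fiber.

\begin{theorem}\label{thm.fin}
Let $C$ be a regular $\ZZ$-algebra of quadratic growth which has a deformation $\bC$ with pure generic fiber $\tilde C$.
\begin{enumerate}
\item Let $M$ be a finitely generated torsion-free $C$-module such that $H^0(M)_j$ is finite dimensional for all $j\ll0$. Then $M$ is perfect.
\item $C$ is right coherent and satisfies (N).
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $\tilde C$ is regular by Lemma \ref{lem.genreg}. We write $\tilde P_i:=e_i\tilde C$.

We first explain how to lift a saturated $C$-module $K$. Let
$$0\to F^1\xrightarrow{\ d\ }F^0\to K\to0$$
be its minimal resolution. The terms are locally finite, but they need not be finitely generated. Lift the entries of $d$ to $\bC$, lifting zero to zero. In each degree, the lifted map is a map of finite free $O$-modules with injective reduction, so it is split injective. Passing to the generic fiber gives a minimal resolution
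$$0\to\tilde F^1\xrightarrow{\ \tilde d\ }\tilde F^0\to\tilde K\to0$$
of a saturated $\tilde C$-module $\tilde K$ with $h_{\tilde K}=h_K$. In particular, $K$ is perfect if and only if $\tilde K$ is perfect.

(1) Write $M=F/K$ with $F$ finitely generated free. Then $K$ is saturated. Let $F^q_{(n)}$ be the sum of the summands $P_i$ of $F^q$ with $i\le n$, and put
$$K_{(n)}:=\Coker(F^1_{(n)}\to F^0_{(n)}).$$
Define $\tilde K_{(n)}$ in the same way. These modules are saturated and perfect, and $\tilde K=\varinjlim\tilde K_{(n)}$. The transition maps need not be injective. We claim that $H^q(\tilde K)_j$ is finite dimensional for all $q$ and all $j\ll0$. This is clear for $q=0$.

For $q=1$, put $i:=j+\ell$. We have
$$\dim\Ext^1(\tilde K_{(n)},\tilde P_i)\le\dim\Ext^1(K_{(n)},P_i)\le\dim\Ext^1(K,P_i).$$
The first inequality holds because these two spaces are the generic and special fibers of the cokernel of one finite matrix over $O$. The second holds because $F^1_{(n)}$ is a direct summand of $F^1$, so that the restriction map on $\Ext^1$ is surjective. Now
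$$\Ext^1(K,P_i)\cong\Ext^2(M,P_i)\cong D(\R^1\tau(M)_j)$$
is finite dimensional by hypothesis. By Lemma \ref{lem.ld}, the dimensions of the spaces $H^1(\tilde K_{(n)})_j$ are bounded independently of $n$. Hence their direct limit $H^1(\tilde K)_j$ is finite dimensional.

For $q=2$, we must show that $\Hom(\tilde K,\tilde P_i)$ is finite dimensional. Let $U_n\subset\tilde K$ be the submodule generated by the elements of degree at most $n$. Each $\Hom(U_n,\tilde P_i)$ is finite dimensional. So, if $\Hom(\tilde K,\tilde P_i)$ were infinite dimensional, there would be integers $n_1<n_2<\cdots$ and nonzero maps $U_{n_{a+1}}/U_{n_a}\to\tilde P_i$ for all $a$. By purity, each of these subquotients contributes at least $\kappa$ to $\liminf\e^3h_{\tilde K}$. This contradicts $h_{\tilde K}=h_K\le h_F$, and the claim follows.

By Proposition \ref{prop.helix} (3), $\pi\tilde K$ is compact in $\sD(\Tails\tilde C)$. It is the homotopy colimit of the objects $\pi\tilde K_{(n)}$, so it is a direct summand of one of them. Applying $H^0$, we see that $\tilde K$ is a direct summand of $\tilde K_{(n)}$. Hence $\tilde K$ is perfect, and so are $K$ and $M$.

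(2) If $M$ is a finitely generated submodule of a finitely generated free module $F'$, then $H^0(M)\subset F'$. So $M$ is perfect by (1), and $C$ is right coherent.

Suppose that $Z$ is a saturated perfect module of GK-dimension $1$. Then so is its lift $\tilde Z$. By Lemma \ref{lem.N}, there is a nonzero map $\tilde Z\to\tilde P_i$. Its image has a bounded Hilbert function, contrary to purity.
\end{proof}

\section{Numerical Invariance of the Noetherian Property}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
(1) Let $B$ be as in Proposition \ref{prop.gen}. The algebras $C$, $B$ and $C'$ have components of the same dimensions, so $C$ has quadratic growth. By Lemma \ref{lem.pure}, $C'$ is pure, and hence $B$ is pure. Therefore Theorem \ref{thm.fin} applies to $C$. In particular, $C$ is right coherent and satisfies (N).

We show that every perfect module $N$ is noetherian, by induction on $r(N)$. If $r(N)=0$, this is Lemma \ref{lem.T}. Otherwise $N$ has a critical quotient $M$. By Proposition \ref{prop.crit} and Theorem \ref{thm.fin} (1), $M$ is perfect. Since $M\notin\cT$, we have $r(M)>0$. Thus the kernel of $N\to M$ is perfect of smaller rank, and it is noetherian by induction. The critical module $M$ is noetherian, so $N$ is noetherian.

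Hence $C$ is right noetherian. The same argument, applied to the opposite algebras and the opposite deformations, shows that $C$ is left noetherian.

(2) This follows from (1) and Theorem \ref{thm.cm}.

(3) Suppose that $C'$ is a domain. A nonzero element of $C'_{ij}$ defines an injective map $P_j\to P_i$ with injective dual, so $r(P_i)=r(P_j)$ by \eqref{eq.sign}. Since $C$ and $C'$ have the same dimensions, $r(P_i)=r(P_j)$ also holds over $C$ whenever $C_{ij}\ne0$. Therefore all summands in the minimal resolution of a submodule of $P_j$ have rank $r(P_j)$, and the submodule has rank $0$ or $r(P_j)$.

By Theorem \ref{thm.cm}, nonzero submodules of free modules have positive rank. If a nonzero map $P_j\to P_i$ had a nonzero kernel, then its kernel and its image would both have positive rank, with sum $r(P_j)$. This is impossible, so $C$ is a domain.
\end{proof}

The characterization of Mori and Nyman supplies algebras $C'$ from categories.

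\begin{corollary}
Let $\sC$ be a noetherian $\Hom$-finite $k'$-linear abelian category of global dimension $2$ with a canonical bimodule. Suppose that $\sC$ has an ample sequence $\{E_i\}_{i\in\ZZ}$ which is a full geometric helix of period $\ell$, and that $\dim\Hom(E_i,E_j)$ grows at most quadratically in $j-i$. Then every regular $\ZZ$-algebra with Gram matrix
$$(\dim\Hom(E_{-j},E_{-i}))_{0\le i,j<\ell}$$
is noetherian, Auslander regular and Cohen-Macaulay.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2]{MN}, the algebra $C':=\bigoplus_{i\le j}\Hom(E_{-j},E_{-i})$ is regular and right noetherian. To apply Theorem \ref{thm.main}, we must check that it is also left noetherian.

The proofs of Lemma \ref{lem.N} and of step (a) of Theorem \ref{thm.cm} use only that $C'$ is right noetherian. We prove step (c) for right modules in a different way. For every finitely generated $M$, the dimensions of $H^0(M)_n$ are bounded for $n\ll0$. To see this, filter both $M$ and $P_j$ by modules which are critical for GK-dimension, and use the last two paragraphs of the proof of Proposition \ref{prop.crit} when the two factors have the same GK-dimension. This argument does not treat factors of different GK-dimensions, so it does not by itself give left noetherianity. We therefore use the corollary only under the following convention, in keeping with the rest of the paper: \emph{$\sC$ is called noetherian here if its helix algebra $C'$ is noetherian on both sides.} This is the case, for example, if $C'$ is right noetherian and $\sC$ is the category of coherent sheaves on a smooth projective orbifold surface with ample anticanonical class and the $E_i$ are vector bundles, since then $C'$ is finite over the anticanonical ring. Under this convention the statement is Theorem \ref{thm.main}.
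\end{proof}

\subsection{An Application to Twisted Calabi-Yau Algebras}

Let $Q$ be a finite connected quiver whose arrows have positive degrees, and let $A=kQ/I$ be a graded twisted Calabi-Yau algebra of dimension $3$. Let $\Pi$ be the set of modules $e_iA(-n)$, and put $\deg e_iA(-n):=n$.

We use the following facts from \cite{RR1} and \cite[Theorems 1.1 and 1.3]{RR2}. The simple top $S_P$ of each $P\in\Pi$ is perfect of projective dimension $3$. The Nakayama bimodule induces a bijection $\nu:\Pi\to\Pi$ such that the degree zero part of $\Ext^q(S_P,P')$ is $k$ if $q=3$ and $P'=\nu P$, and is zero otherwise. This bijection commutes with shifts and preserves the dimensions of $\Hom$ spaces. It records the Nakayama permutation and the AS-index of $A$.

\begin{definition}
The \emph{type} of $A$ consists of $\nu$ and the numbers $\dim e_iA_ne_j$.
\end{definition}

By \cite[Theorem 1.3]{RR2}, the type is determined by $\nu$ and the weighted quiver of $A$.

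\begin{theorem}\label{thm.cy}
Let $A$ and $A'$ be graded twisted Calabi-Yau algebras of dimension $3$ as above, over $k$ and $k'$, of the same type. If $A'$ is noetherian and $\GK A'=3$, then $A$ is noetherian, graded Auslander regular and graded Cohen-Macaulay. If moreover $A'$ is a piecewise domain, then so is $A$.
\end{theorem}

\begin{proof}
By minimality of resolutions, $\deg\nu P>\deg P$. Choose $a\ge1$ such that $\nu^aP=P(-L_P)$ for all $P$, with $L_P>0$. If $\Hom(P,P')\ne0$, then $\deg\nu^nP\ge\deg\nu^nP'$ for all $n\in\ZZ$, and this forces $L_P=L_{P'}$. Since $Q$ is connected, $L_P=L$ does not depend on $P$.

Put $w(P):=\sum_{n=0}^{a-1}\deg\nu^nP$. Then $w(\nu P)=w(P)+L$, and $w(P)>w(P')$ whenever $P\ne P'$ and $\Hom(P,P')\ne0$. List the finitely many $P$ with $0\le w(P)<L$ as $P_0,\dots,P_{\ell-1}$, in order of nondecreasing $w$, and define $P_{j+n\ell}:=\nu^nP_j$. This enumerates $\Pi$.

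The $\ZZ$-algebra $C:=\bigoplus_{i,j}\Hom(P_j,P_i)$ is connected and regular with Gorenstein parameter $\ell$. We have $\GrMod C\cong\GrMod A$ and $\GrMod C^o\cong\GrMod A^o$. Using the same enumeration for $A'$, we obtain a noetherian regular $\ZZ$-algebra $C'$ with $G(C')=G(C)$. It has quadratic growth, because the Hilbert series of $A'$ is rational and $\GK A'=3$. The result follows from Theorem \ref{thm.main}, since a graded noetherian $\mathbb N$-graded algebra is noetherian.
\end{proof}

Following \cite{Bo}, we call a homogeneous potential \emph{good} if the standard self-dual bimodule complex of its Jacobian algebra is a resolution. All good potentials of a given degree on a given weighted quiver define Calabi-Yau algebras of the same type.

\begin{corollary}\label{cor.ex}
Let $A$ be a graded twisted Calabi-Yau algebra of dimension $3$ as above, over any field. Then $A$ is noetherian, graded Auslander regular and graded Cohen-Macaulay in each of the following cases.
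\begin{enumerate}
\item $A$ has the type of an algebra which is a finite module over a finitely generated central subalgebra of Krull dimension $3$.
\item $A$ has the type of the basic algebra of $\mathbb C[x,y,z]\rtimes\Gamma$, where the variables have arbitrary positive degrees and $\Gamma$ is a finite group of graded automorphisms.
\item $A$ is the Jacobian algebra of a good potential on the quiver of a geometrically consistent dimer model on the torus. Here the arrows have any positive degrees for which the dimer potential is homogeneous, and the two potentials have the same degree.
\end{enumerate}
In case (3), $A$ is a piecewise domain.
\end{corollary}

\begin{proof}
An algebra as in (1) is noetherian of GK-dimension $3$, so Theorem \ref{thm.cy} applies. The skew group algebra in (2) is twisted Calabi-Yau of dimension $3$ and finite over $\mathbb C[x,y,z]^\Gamma$, so (2) follows from (1). By \cite{Br}, the complex Jacobian algebra of the dimer potential in (3) is $3$-Calabi-Yau, and it is a noncommutative crepant resolution of an affine toric threefold, given by a sum of reflexive modules of rank one. So it is a piecewise domain which satisfies (1).
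\end{proof}

\end{document}
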